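\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OP}{\mathcal{O}_{\PP}}
\newcommand{\argmin}{\mathop{\arg\min}\limits}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\centerline{\Large A short proof of the tight bound for the Lasso with Gaussian design}
\vskip .1in
\centerline{Claude. Autonomous unpublished manuscript}

{\bf Abstract} A theorem of van de Geer states that, for Gaussian design and
under a betamin condition, the prediction error of the Lasso is asymptotically
equal to an explicit expression in the compatibility constant. We give a short
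and self-contained proof. One projection produces a small change of the response
after which the noiseless Lasso solves the empirical problem exactly, and the
size of this change is a function of two chi-squared variables. No empirical
compatibility constant and no uniform bound for random quadratic forms is needed.
The argument also gives more: compatibility is required at the active set only,
the tuning parameter needs no upper bound, and the remainder has a rate.

\section{Introduction}\label{intro.section}

Consider the linear model
$$ Y = X\beta^0 + \epsilon , $$
where $X \in \R^{n\times p}$ has i.i.d.\ ${\cal N}(0,\Sigma_0)$ rows and
$\epsilon \sim {\cal N}(0,I_n)$ is independent of $X$. The matrix $\Sigma_0$ may
be singular. We write $\Lambda_{\max}^2$ for its largest eigenvalue and
$\|\Sigma_0\|_\infty$ for its largest entry. Given $\lambda>0$, the Lasso
\citep{tibs96} is any
$$ \hat\beta \in \argmin_{b\in\R^p}
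   \Bigl\{ \|Y-Xb\|_2^2 + 2\lambda\|b\|_1 \Bigr\} , $$
and the noiseless Lasso is any
\begin{equation}\label{noiseless.eq}
 \beta^* \in \argmin_{b\in\R^p}
 \Bigl\{ n\|\Sigma_0^{1/2}(b-\beta^0)\|_2^2 + 2\lambda\|b\|_1 \Bigr\} .
\end{equation}
Limits are taken as $n\to\infty$, and $p$, $\Sigma_0$, $\beta^0$ and $\lambda$
may depend on $n$.

Theorem 1.1 of \citet{vdG2018} determines the prediction error
$\|X(\hat\beta-\beta^0)\|_2^2$ up to a factor $1+o_{\PP}(1)$. Our purpose is to
give a simpler proof of that theorem. We keep its division into two steps, and
replace the argument for each of them.

The first step is to show that $X\hat\beta$ is close to $X\beta^*$. The original
proof derives a cone condition for $\hat\beta-\beta^*$ and then transfers
compatibility from $\Sigma_0$ to $X^TX/n$, which rests on a uniform lower bound
for Gaussian quadratic forms. We write down instead a response vector, close to
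$Y$, for which $\beta^*$ is exactly a Lasso solution with design $X$. Since the
Lasso fit is a $1$-Lipschitz function of the response, this is enough. The second
step is to compute the prediction error of $\beta^*$. The original proof develops
a Lagrangian form of the non-convex problem defining the compatibility constant,
and for this it must show that certain sign constraints are inactive. We complete
a square.

Several ingredients come from earlier work. The set $S$ in our proof and the
bound for its size are from \citet[Lemma 11.2]{vdG2018}. The Lipschitz property
is well known, see \citet{tibtaylor12}. Checking dual feasibility by conditioning
on a set of Gaussian columns is the device of the primal-dual witness method of
\citet{wainwright09}. \citet{jm13} use such a witness on the support of $\beta^*$
to show that $\hat\beta$ and $\beta^*$ have the same signs, under a generalized
irrepresentable condition and lower bounds on the non-zero entries of $\beta^*$.
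The witness method keeps the response and solves for the coefficients, whose
signs then have to be verified. We keep the coefficients and move the response,
so there are no signs to verify and no matrix to invert. Finally, the
inequalities (\ref{chain.eq}) in the second step also underlie the ``large signal
bias'' of \citet{bellec18}. That paper and \citet{bellec17} show, for fixed
design and suitably chosen $\beta^0$, that the compatibility constant cannot be
avoided.

There are other precise descriptions of the Lasso with random design.
\citet{bk19} approximate $\hat\beta$ by a random first order expansion, using
restricted eigenvalues and Gaussian widths. \citet{ls26} determine
$\|\Sigma_0^{1/2}(\hat\beta-\beta^0)\|_2^2$ up to constant factors for general
signals and diagonal $\Sigma_0$. For the theorem considered here we know of no
earlier proof other than the original one.

Let $S_0:=\{j:\ \beta_j^0\neq0\}$ and $s_0:=|S_0|\ge1$. Let $\kappa^2(S_0)$ be
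the compatibility constant (Definition \ref{comp.def}), which we assume to be
positive. The betamin condition is that of \citet{vdG2018}.

\begin{condition}\label{betamin.cond}
There is a minimizer $b^*$ of $\|\Sigma_0^{1/2}b\|_2$ subject to
$\sum_{j\in S_0}|b_j|-\sum_{j\notin S_0}|b_j|=1$ such that
$$ {\rm sign}(b_j^*)\,\beta_j^0 >
   \frac{|b_j^*|}{\|\Sigma_0^{1/2}b^*\|_2^2}\,\frac{\lambda}{n}
   \qquad \forall\ j\in S_0 . $$
\end{condition}

\begin{theorem}\label{main.thm}
Assume that
\begin{equation}\label{gamma.eq}
 \gamma^2 := \frac{\Lambda_{\max}^2}{\|\Sigma_0\|_\infty\log(2p)} = o(1),
\end{equation}
and that for a constant $0<c<1$ and all large $n$
\begin{equation}\label{size.eq}
 2\|\Sigma_0\|_\infty\log(2p)
 \biggl( \frac{n}{\lambda^2} + \frac{s_0}{n\kappa^2(S_0)} \biggr) \le c^2 .
\end{equation}
If Condition \ref{betamin.cond} holds, then
$$ \|X(\hat\beta-\beta^0)\|_2^2
   = \frac{\lambda^2/n}{\|\Sigma_0^{1/2}b^*\|_2^2}\,\bigl(1+\OP(\gamma)\bigr)
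   = \frac{s_0}{\kappa^2(S_0)}\,\frac{\lambda^2}{n}\,\bigl(1+o_{\PP}(1)\bigr) . $$
\end{theorem}

\begin{remark}\label{contains.rem}
This contains Theorem 1.1 of \citet{vdG2018}. The assumptions there are
Condition \ref{betamin.cond}, (\ref{gamma.eq}),
$$ \max\biggl\{ \frac{\|\Sigma_0\|_\infty\,|S|\log(2p)}{n\kappa^2(S)} :\
   |S|\le\frac{4\Lambda_{\max}^2 s_0}{\kappa^2(S_0)} \biggr\} = o(1), $$
the lower bound
$\lambda\ge3\|\Sigma_0\|_\infty^{1/2}\bigl(\sqrt{2n(\log(2p)+t)}+2(\log(2p)+t)\bigr)$
for some $t>0$, and an upper bound on $\lambda$. The conclusion there has the
factor $1+o_{\PP}(1)$ and allows an additive term $\OP(1)$. By (\ref{kappa.eq})
below, $S_0$ is one of the sets in the maximum. Moreover
$\lambda^2\ge18n\|\Sigma_0\|_\infty\log(2p)$. The left side of (\ref{size.eq}) is
therefore at most $1/9+o(1)$, and Theorem \ref{main.thm} applies with $c=1/2$.
\end{remark}

\section{Organization of the paper}

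Section \ref{comp.section} recalls the compatibility constant. The two steps are
stated in Sections \ref{compare.section} and \ref{noiseless.section}, and Section
\ref{conclusion.section} sums up what has been simplified. All proofs are in
Section \ref{proofs.section}. They use three textbook facts about Gaussian
variables, which are listed in Section \ref{tools.section}.

\section{Compatibility constants}\label{comp.section}

For a vector $b\in\R^p$ and $S\subset\{1,\dots,p\}$, let $b_S$ and $b_{-S}$
consist of the entries of $b$ inside and outside $S$. For a matrix $W$, let $W_j$
be its $j$-th column and $W_S$ the matrix of its columns with index in $S$.

\begin{definition}\label{comp.def} {\rm \citep[Definition 3.1]{vdG2018}}
The compatibility constant of a non-empty set $S$ is
$$ \kappa^2(S) := \min\Bigl\{ |S|\,\|\Sigma_0^{1/2}b\|_2^2 :\
   \|b_S\|_1-\|b_{-S}\|_1=1 \Bigr\} . $$
\end{definition}

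The minimum is attained, because the constraint set is a finite union of
polyhedra and so has a closed image under $\Sigma_0^{1/2}$. In particular
$\kappa^2(S_0)=s_0\|\Sigma_0^{1/2}b^*\|_2^2$. We need two immediate consequences
of the definition. First,
\begin{equation}\label{comp.eq}
 \|h_{S_0}\|_1-\|h_{-S_0}\|_1 \le
 \frac{\|\Sigma_0^{1/2}h\|_2}{\|\Sigma_0^{1/2}b^*\|_2}
 \qquad \forall\ h\in\R^p ,
\end{equation}
with equality for positive multiples of $b^*$: if the left side is positive,
rescale $h$ to make it one. Second, the choice $b_j=1/s_0$ on $S_0$ and $b_j=0$
elsewhere gives
\begin{equation}\label{kappa.eq}
 \kappa^2(S_0)\le\Lambda_{\max}^2 .
\end{equation}

\section{Comparison with the noiseless Lasso}\label{compare.section}

Fix a solution $\beta^*$ of (\ref{noiseless.eq}) and put
$$ R := \sqrt n\,\|\Sigma_0^{1/2}(\beta^*-\beta^0)\|_2 , \qquad
   \sigma^2 := 1+R^2/n . $$
Thus $R$ is the ``bias'', and $\sigma^2$ is the variance of each entry of
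$Y-X\beta^*$. The next theorem asks that $\lambda$ exceed the universal threshold
for noise of this variance. It involves neither a betamin condition nor a
compatibility constant.

\begin{theorem}\label{compare.thm}
Assume (\ref{gamma.eq}), and that for a constant $0<c<1$ and all large $n$
\begin{equation}\label{lambda.eq}
 2n\sigma^2\|\Sigma_0\|_\infty\log(2p) \le c^2\lambda^2 .
\end{equation}
Then
$$ \|X(\hat\beta-\beta^*)\|_2 = \OP(\gamma R+\sigma)
   \qquad\mbox{and}\qquad
   \|X(\hat\beta-\beta^0)\|_2 = R+\OP(\gamma R+\sigma) . $$
\end{theorem}

\section{The noiseless case}\label{noiseless.section}

Under the betamin condition the ``bias'' is known exactly. The following is
Theorem 5.1 of \citet{vdG2018}, written for $\Sigma_0$. Our proof applies to any
positive semi-definite matrix, and so also to the Gram matrix of a fixed design.

\begin{theorem}\label{noiseless.thm}
Under Condition \ref{betamin.cond}, every solution $\beta^*$ of
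(\ref{noiseless.eq}) has
$$ R^2 = \frac{\lambda^2/n}{\|\Sigma_0^{1/2}b^*\|_2^2}
       = \frac{s_0}{\kappa^2(S_0)}\,\frac{\lambda^2}{n} . $$
\end{theorem}

\section{Conclusion}\label{conclusion.section}

In the proof given here the compatibility constant enters only through the
deterministic problem (\ref{noiseless.eq}), and the random matrix $X$ has to be
controlled only at one explicit vector on each side: we need
$X(\beta^*-\beta^0)$, and $X^T\theta$ for the vector $\theta$ in
(\ref{theta.eq}). This makes the following parts of \citet{vdG2018} unnecessary
for Theorem 1.1: the comparison of empirical and theoretical compatibility
(Lemmas 3.3 and 3.4 there), the uniform bound for quadratic forms behind it
(Lemma 12.5), the deviation bound for Gaussian products (Lemma 12.3),
concentration of measure (Lemmas 12.2 and 12.4), and the Lagrangian analysis of
$b^*$ (Lemmas 11.5--11.8).

The assumptions become weaker along the way. For $\Sigma_0=I$, condition
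(\ref{size.eq}) is the sample size condition of \citet{wainwright09} for sign
recovery, with $\log(2p)$ in place of $\log(p-s_0)$. The construction does use
that the design is Gaussian, and we do not treat the separate results of
\citet{vdG2018} on noisy fixed design and total variation.

\section{Proofs}\label{proofs.section}

\subsection{Proof of Theorem \ref{compare.thm}}

Write $\partial\|b\|_1=\{z:\ \|z\|_\infty\le1,\ z^Tb=\|b\|_1\}$. The
Karush-Kuhn-Tucker (KKT) conditions for $\beta^*$ and $\hat\beta$ are
\begin{equation}\label{KKT.eq}
 n\Sigma_0(\beta^0-\beta^*)=\lambda\zeta^* , \qquad
 X^T(Y-X\hat\beta)=\lambda\hat\zeta ,
\end{equation}
with $\zeta^*\in\partial\|\beta^*\|_1$ and
$\hat\zeta\in\partial\|\hat\beta\|_1$. The residual
$$ \xi := Y-X\beta^* = \epsilon+X(\beta^0-\beta^*) \sim {\cal N}(0,\sigma^2I_n) $$
has $\EE X^T\xi=\lambda\zeta^*$. So $\beta^*$ satisfies the empirical KKT
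conditions on average. We shall replace $\xi$ by a nearby vector $\theta$ with
which it satisfies them exactly.

\subsubsection{The nearly active variables}

Fix a constant $0<\delta<1-c$, and let $S:=\{j:\ |\zeta_j^*|>\delta\}$ and
$s:=|S|$. This set is not random, and $\beta^*_{-S}=0$. By (\ref{KKT.eq}) and
(\ref{lambda.eq}),
\begin{equation}\label{s.eq}
 \delta^2 s \le \|\zeta^*\|_2^2 \le \frac{n\Lambda_{\max}^2R^2}{\lambda^2}
 \le \frac{\gamma^2R^2}{\sigma^2} .
\end{equation}
Since $R^2\le n\sigma^2$, this gives $s=o(n)$. From now on $n$ is so large that
$s<n$.

\subsubsection{Projection}

We have ${\rm cov}(X_{ij},\xi_i)=\lambda\zeta_j^*/n$. Regressing each row of $X$
on the corresponding entry of $\xi$ therefore gives
$$ X = \frac{\lambda}{n\sigma^2}\,\xi\,\zeta^{*T} + W . $$
By (G1) of Section \ref{tools.section}, $W$ is independent of $\xi$, its rows are
i.i.d.\ centered Gaussian, and its entries have variance at most
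$\|\Sigma_0\|_\infty$. Let $Q$ be the projection on the orthogonal complement of
the column space of $W_S$, and put
$$ A := \|(I-Q)\xi\|_2^2/\sigma^2 , \qquad B := \|Q\xi\|_2^2/\sigma^2 . $$
Given $W_S$, these are chi-squared with $r$ and $n-r$ degrees of freedom, where
$r:={\rm rank}(W_S)\le s$. In particular $B>0$ almost surely. Define
\begin{equation}\label{theta.eq}
 \theta := \frac nB\,Q\xi .
\end{equation}
The scaling is chosen to make $\xi^T\theta=n\sigma^2$. Hence
\begin{equation}\label{key.eq}
 X^T\theta=\lambda\zeta^*+W^T\theta , \qquad W_S^T\theta=0 .
\end{equation}
Finally, let
$$ {\cal T} := \Bigl\{ |W_j^T\theta|\le(1-\delta)\lambda
   \ \ \forall\ j\notin S \Bigr\} . $$

\subsubsection{Deterministic part}

\begin{lemma}\label{det.lemma}
On ${\cal T}$ we have $\|X(\hat\beta-\beta^*)\|_2\le\|\xi-\theta\|_2$.
\end{lemma}

{\bf Proof of Lemma \ref{det.lemma}.}
Let $z:=X^T\theta/\lambda$. By (\ref{key.eq}), $z_S=\zeta_S^*$, and on ${\cal T}$
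we have $|z_j|\le\delta+(1-\delta)=1$ for $j\notin S$. As $\beta^*_{-S}=0$, it
follows that $z\in\partial\|\beta^*\|_1$. (That is, $\beta^*$ is a Lasso solution
for the response $X\beta^*+\theta$.) Therefore
$$ (\hat\zeta-z)^T(\hat\beta-\beta^*)
   = \bigl(\|\hat\beta\|_1-z^T\hat\beta\bigr)
   + \bigl(\|\beta^*\|_1-\hat\zeta^T\beta^*\bigr) \ge 0 . $$
By (\ref{KKT.eq}),
$\lambda(\hat\zeta-z)=X^T\bigl(\xi-\theta-X(\hat\beta-\beta^*)\bigr)$, so this
inequality reads
$$ \|X(\hat\beta-\beta^*)\|_2^2 \le (\xi-\theta)^TX(\hat\beta-\beta^*) . $$
Now apply the Cauchy-Schwarz inequality. \eop

\subsubsection{Random part}

\begin{lemma}\label{random.lemma}
We have $\|\xi-\theta\|_2^2=\OP\bigl(\sigma^2(s+1)\bigr)$ and
$\PP({\cal T})\to1$.
\end{lemma}

{\bf Proof of Lemma \ref{random.lemma}.}
By (G2), $\EE A\le s$ and $\EE(B-n)^2\le s^2+2n$. Since $s=o(n)$, we get
$B/n\to1$ in probability and $(B-n)^2/B=\OP(s+1)$. The first claim follows,
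because by Pythagoras' theorem
$$ \|\xi-\theta\|_2^2 = \sigma^2\biggl( A+\frac{(B-n)^2}{B} \biggr) . $$

For $j\notin S$, apply (G1) to the rows of $W$ to write $W_j=W_Sa_j+V_j$. Here
$a_j$ is not random, and $V_j$ is independent of $(W_S,\xi)$ and has i.i.d.\
centered Gaussian entries of variance at most $\|\Sigma_0\|_\infty$. The vector
$\theta$ is a function of $(W_S,\xi)$, and $W_j^T\theta=V_j^T\theta$ by
(\ref{key.eq}). Given $(W_S,\xi)$, the variable $W_j^T\theta$ is thus centered
Gaussian, with variance at most
$\|\Sigma_0\|_\infty\|\theta\|_2^2=\|\Sigma_0\|_\infty\sigma^2n^2/B$. By (G3),
the union bound and (\ref{lambda.eq}),
$$ \PP({\cal T}^c\mid W_S,\xi)
   \le 2p\exp\biggl[-\frac{(1-\delta)^2\lambda^2B}
                          {2\|\Sigma_0\|_\infty\sigma^2n^2}\biggr]
   \le \exp\biggl[-\biggl(\frac{(1-\delta)^2}{c^2}\,\frac Bn-1\biggr)
                  \log(2p)\biggr] . $$
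Here $1-\delta>c$ and $B/n\to1$ in probability. Moreover
$\log(2p)\ge1/\gamma^2\to\infty$, as $\Lambda_{\max}^2\ge\|\Sigma_0\|_\infty$. So
the conditional probability tends to zero in probability, and
$\PP({\cal T}^c)\to0$ by bounded convergence. \eop

\subsubsection{Collecting the pieces}

Lemmas \ref{det.lemma} and \ref{random.lemma} and the bound (\ref{s.eq}) give
$$ \|X(\hat\beta-\beta^*)\|_2=\OP(\sigma\sqrt s+\sigma)=\OP(\gamma R+\sigma) . $$
Further, $\|X(\beta^*-\beta^0)\|_2^2$ is distributed as $R^2/n$ times a
chi-squared variable with $n$ degrees of freedom. By (G2),
$$ \|X(\beta^*-\beta^0)\|_2=R+\OP(R/\sqrt n)=R+\OP(\sigma) . $$
The second statement of Theorem \ref{compare.thm} now follows from the triangle
inequality. \eop

\subsection{Proof of Theorem \ref{noiseless.thm}}

Put
$$ N(h):=\sqrt n\,\|\Sigma_0^{1/2}h\|_2 , \qquad
   h^*:=\frac{\lambda\,b^*}{n\|\Sigma_0^{1/2}b^*\|_2^2} , \qquad
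   R_0:=N(h^*)=\frac{\lambda}{\sqrt n\,\|\Sigma_0^{1/2}b^*\|_2} . $$
For every $h\in\R^p$, the triangle inequality and (\ref{comp.eq}) give
\begin{equation}\label{chain.eq}
 \lambda\bigl(\|\beta^0\|_1-\|\beta^0-h\|_1\bigr)
 \le \lambda\bigl(\|h_{S_0}\|_1-\|h_{-S_0}\|_1\bigr) \le R_0N(h) .
\end{equation}
Both are equalities at $h=h^*$. The first is, because by Condition
\ref{betamin.cond} each $h_j^*$ with $j\in S_0$ lies between $0$ and $\beta_j^0$.
The second is, because $h^*$ is a positive multiple of $b^*$. If $F$ denotes the
objective function in (\ref{noiseless.eq}), we obtain
$$ F(\beta^0-h)-F(\beta^0) \ge N(h)^2-2R_0N(h)
   = \bigl(N(h)-R_0\bigr)^2-R_0^2 , $$
and at $h=h^*$ the left side equals $-R_0^2$. Hence the minimum of $F$ is
$F(\beta^0)-R_0^2$, and every minimizer $\beta^*$ has
$R=N(\beta^0-\beta^*)=R_0$. \eop

\subsection{Proof of Theorem \ref{main.thm}}

By Theorem \ref{noiseless.thm},
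$n\sigma^2/\lambda^2=n/\lambda^2+s_0/(n\kappa^2(S_0))$. So (\ref{size.eq}) is the
same as (\ref{lambda.eq}), and Theorem \ref{compare.thm} applies. By
(\ref{kappa.eq}) and (\ref{lambda.eq}),
$$ \gamma^2R^2 = \frac{\Lambda_{\max}^2s_0}{\kappa^2(S_0)}\cdot
   \frac{\lambda^2}{n\|\Sigma_0\|_\infty\log(2p)} \ge \sigma^2 . $$
Thus $\|X(\hat\beta-\beta^0)\|_2=R\,(1+\OP(\gamma))$. Take squares and insert the
value of $R^2$. \eop

\section{Tools from probability theory}\label{tools.section}

\begin{itemize}
\item[(G1)] If $(U,U')$ is a centered Gaussian vector, possibly degenerate, then
$U'=MU+V$ for a non-random matrix $M$ and a centered Gaussian vector $V$
independent of $U$, with ${\rm var}(V_k)\le{\rm var}(U'_k)$ for all $k$. (Project
each $U'_k$ in $L_2$ on the span of the entries of $U$.)
\item[(G2)] A chi-squared variable with $k$ degrees of freedom has mean $k$ and
variance $2k$.
\item[(G3)] If $Z$ is centered Gaussian with variance at most $v$, then
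$\PP(|Z|>x)\le2\exp[-x^2/(2v)]$ for all $x>0$.
\end{itemize}

\end{document}
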